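# The Price of Strategy-proofness in Major Transition Exchange under Distributional and Dual Priority-respecting Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reassignment programs often keep enrollments between floors and ceilings while respecting two priorities at each unit, one for leaving and one for entering. We study such programs when $n$ students rank several majors and may misreport. Strategy-proofness and efficiency cannot be combined with full respect for the priorities, and we determine how many students must be treated as exceptions. For Pareto efficiency, one exception per major is enough, and the mechanism is deterministic and runs in polynomial time. For optimality, such as maximizing the number of transfers, the answer is $\sqrt n$ up to a logarithmic factor. With a fixed number of majors and any bounded additive objective, we construct a randomized mechanism that is exactly strategy-proof and always satisfies every floor and ceiling. At every preference profile, with high probability, it makes $O(\sqrt{n\log n})$ exceptions and comes within $O(\sqrt{n\log n})$ of the best priority-respecting outcome. Conversely, already with five majors, a strategy-proof mechanism that makes $o(\sqrt n)$ exceptions can be forced to lose a constant fraction of the attainable transfers.

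## 1 Introduction

Many universities let students change majors through a centralized program. The program must keep each major's enrollment between a floor and a ceiling. It must also defend its decisions, so each major ranks students twice: once to decide who may leave, and once to decide who may enter. Similar concerns arise when teachers are reassigned or children cross district lines.

Cheng, Yu and Zheng (2025) formalize these programs. They call an outcome *permissible* if it respects all floors, ceilings and priorities, and they construct mechanisms that are Pareto efficient among permissible outcomes. In their model a student applies to one major. They close by asking what can be achieved when students apply to several majors and therefore face strategic choices.

This paper addresses the strategic question. A three-student example shows that no strategy-proof mechanism is both permissible and efficient (Proposition 1). We therefore keep strategy-proofness, individual rationality and the distributional constraints exact, and we count the *exceptions*: students whose priority is not respected. The number of exceptions needed depends on what is asked of welfare.

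| Welfare requirement | Enough exceptions | Not enough |
|---|---|---|
| Pareto efficiency | one per major (Theorem 1) | zero (Proposition 1) |
| Optimality up to $o(n)$, with a fixed number of majors | $O(\sqrt{n\log n})$ (Theorem 2) | $o(\sqrt n)$ (Theorem 3) |

For Pareto efficiency, we add a stopping rule to top trading cycles. The only student of a major who can be an exception is the last one to leave it, and she does transfer. The outcome is Pareto efficient among all matchings with this property, a class that contains every permissible matching.

Pareto efficiency among permissible outcomes is a modest requirement, however. Efficient outcomes can differ widely in their transfer rate, which is the measure used in the simulations of Cheng, Yu and Zheng. Our main results concern the stronger benchmark of the *best* permissible outcome. Theorem 2 approximates this benchmark for any bounded additive objective, with no assumption on how preferences or priorities are generated. Theorem 3 shows that the exponent $1/2$ cannot be improved. Below that threshold, the worst-case welfare loss is linear in $n$.

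The main obstacle in Theorem 2 is the presence of floors. With ceilings alone, a mechanism can cancel a student's influence by occasionally refusing to serve her. With floors, that refusal strands the students who trade with her, and repairing the damage gives her new ways to manipulate. We resolve this by weighting transfers with sums over spanning trees. A student's weight does not depend on her own report, yet the weights balance exactly at every major (Proposition 2).

**Related literature.** Reassignment under balance or distributional constraints is studied by Dur and Ünver (2019), Combe, Tercieux and Terrier (2022), and Kamada and Kojima (2025). The last paper finds efficient matchings among fair and balanced ones when each school has a single priority. Hafalir, Kojima and Yenmez (2022) and Suzuki et al. (2023) extend top trading cycles (Shapley and Scarf, 1974) to discretely convex constraints; see also Kawase (2026). Our first mechanism takes its trading step from this line of work, and its incentive proof follows the classical argument of Roth (1982). Majors point in transfer-out order, as in the ToE process of Cheng, Yu and Zheng. What we add is a stopping rule that bounds the exceptions while preserving incentives. Abdulkadiroğlu et al. (2020) compare efficient strategy-proof mechanisms by their justified envy. Cho et al. (2024) and Wakasugi et al. (2026) study quantitative relaxations of fairness under hereditary constraints, which exclude floors.

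Our second mechanism belongs to the literature on large markets. Azevedo and Budish (2019) obtain approximate incentives under independent sampling. Hashimoto (2018) obtains exact incentives while approximating mechanisms of a limit economy. The closest worst-case results use differential privacy. Kannan, Morgenstern, Roth and Wu (2014) compute approximately stable matchings under capacities with approximate truthfulness. Kannan, Morgenstern, Rogers and Roth (2014) compute approximately efficient, exactly balanced exchanges privately, without priorities. Theorem 2 combines exact incentives, exact floors and a guarantee at every profile.

Several of our tools are borrowed. We select eligibility lists with the exponential mechanism (McSherry and Talwar, 2007), using a score of the shifted-inverse type (Fang, Dong and Yi, 2022). Checking a decision against changes in several agents' reports appears in Ha and Hartline (2013). Tree sums come from the Markov chain tree theorem (Anantharam and Tsoucas, 1989), and Dubey, Sahi and Shubik (2018) use them as market-clearing prices. Our rounding step follows Budish et al. (2013). The correlation argument behind Theorem 3 is in the spirit of fingerprinting lower bounds (Bun, Ullman and Vadhan, 2014).

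Section 2 sets up the model, and Section 3 shows why exceptions are unavoidable. Section 4 treats Pareto efficiency. Section 5 treats optimality and gives the lower bound. Section 6 concludes. Longer proofs are collected in the Appendix.

## 2 Model

There is a set $I$ of $n$ students and a set $M$ of $k\ge2$ majors. Student $i$ has an initial major $\omega_i$ and a strict preference $P_i$ over $M$. We describe $P_i$ by listing, in order, the majors she prefers to $\omega_i$. Let $\omega_m$ be the set of students initially in $m$. Each major $m$ has a strict **transfer-out priority** $\succ_m^{\rm out}$ over $\omega_m$ and a strict **transfer-in priority** $\succ_m^{\rm in}$ over $I\setminus\omega_m$.

Constraints may apply to majors and to groups of majors, such as colleges. Let $\mathcal H$ be a family of nonempty subsets of $M$ that contains $M$ and all singletons, and in which any two sets are nested or disjoint. We view $\mathcal H$ as a tree whose leaves are the majors. The parent of $H\ne M$ is the smallest member of $\mathcal H$ that strictly contains it. Each $H\in\mathcal H$ has an integer floor $\underline q_H$ and an integer ceiling $\overline q_H$.

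A **matching** is a map $\mu:I\to M$. Write $\mu(H)$ for the number of students assigned to majors in $H$. The matching is **feasible** if $\underline q_H\le\mu(H)\le\overline q_H$ for all $H\in\mathcal H$. We assume that $\omega$ is feasible. The matching is **individually rational** if no student prefers $\omega_i$ to $\mu_i$. A **market** consists of all these data except the preferences.

An **outcome** $p=(E,A)$ specifies, for each major $m$, an initial segment $E_m$ of $\succ_m^{\rm out}$ and an initial segment $A_m$ of $\succ_m^{\rm in}$. These are the students eligible to leave and to enter $m$. Student $i$'s **menu** is
$$B_i(p)=\{\omega_i\}\cup\{m\neq\omega_i: i\in E_{\omega_i}\text{ and }i\in A_m\}.$$
The **demand matching** $d(p,P)$ gives each student her best major in her menu. A matching is **permissible** at $P$ if it is feasible and equals $d(p,P)$ for some $p$. When every student lists one major, this is the definition of Cheng, Yu and Zheng.

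A matching $\nu$ **Pareto dominates** $\mu$ if $\nu\neq\mu$ and every student weakly prefers $\nu$. An **objective** is a function
$$W(\mu,P)=\sum_{i\in I}u_i(\mu_i,P_i),\qquad u_i\in[0,1].$$
Examples are the number of transfers and the sum of normalized ranks. Let $\mathrm{OPT}(P)$ be the maximum of $W(\cdot,P)$ over permissible matchings.

A **mechanism** for a market maps each reported profile to a lottery over feasible, individually rational matchings. It is **strategy-proof** if, whatever the others report, a student's lottery under her true preference first-order stochastically dominates her lottery under any other report.

## 3 Motivations

### 3.1 Justified Claims

Student $i$ has a **justified claim** to major $m\ne\omega_i$ at $\mu$ if three conditions hold:

1. she prefers $m$ to $\mu_i$;
2. she, or a student below her in $\succ^{\rm out}_{\omega_i}$, leaves $\omega_i$;
3. a student below her in $\succ_m^{\rm in}$ transfers into $m$.

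A student with a justified claim is an **exception**. Let $v(\mu,P)$ be the number of exceptions.

**Lemma 1.** A feasible, individually rational matching is permissible if and only if it has no exception.

### 3.2 A Motivating Example

**Proposition 1.** There is a market in which no strategy-proof mechanism always selects a permissible matching that is Pareto efficient among permissible matchings.

*Proof.* Students $1,2,3$ start in major $o$, whose transfer-out priority is $1,2,3$. Majors $a,b,c$ each have ceiling one, and there are no other constraints. The transfer-in priority is $2,3,1$ at $a$ and $1,2,3$ at $b$ and $c$. Student 2 always lists $b,a$. We write matchings as triples and consider four profiles.

| Profile | Student 1 lists | Student 3 lists | Forced result |
|---|---|---|---|
| I | $a$ | $c$ | $(a,b,c)$ |
| II | $a$ | $a,c$ | $(o,b,a)$ |
| III | $a$ | $a$ | student 1 stays at $o$ |
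| IV | $a,b$ | $a$ | $(a,b,o)$ |

At profile I, the matching $(a,b,c)$ gives everyone her first choice, so it is selected.

At profile II, strategy-proofness gives student 3 either $a$ or $c$. Student 1 then cannot receive $a$, because student 3 would have a justified claim to it. The matching $(o,b,a)$ is permissible and dominates every other matching that leaves student 1 at $o$, so it is selected.

At profile III, student 3 can obtain $a$ by reporting $a,c$. So she receives $a$, and student 1 stays at $o$.

At profile IV, suppose that student 3 receives $a$. Student 2 must receive $b$, or she has a claim to $a$. But then student 1 has a claim to $b$. Hence student 3 stays at $o$, and efficiency forces the permissible matching $(a,b,o)$. Student 1 therefore gains at profile III by reporting $a,b$. ∎

The difficulty starts at profile II. Student 3 cannot be refused $c$, since she could obtain it by hiding her interest in $a$. Yet once she moves, her claim to $a$ becomes justified. The next section shows that it is enough to waive the claims of one such student in each major.

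## 4 Efficiency with One Exception per Major

The **last leaver** of a major is the lowest student in its transfer-out priority who transfers, if there is one. A matching is **almost permissible** if it is feasible and individually rational and every exception is the last leaver of her initial major. Permissible matchings are almost permissible, and an almost permissible matching has at most $k$ exceptions.

### 4.1 Available Majors

Our algorithm settles students step by step. The *current matching* $x$ places settled students at their final majors and all others at their initial majors. A major is **active** if one of its initial students is unsettled. Its **head** is the unsettled initial student with the highest transfer-out priority.

For each $H\neq M$, draw a *residual arc* from $H$ to its parent if $x(H)<\overline q_H$, and one from the parent to $H$ if $x(H)>\underline q_H$. A directed path leads from major $m$ to major $m'$ exactly when it is feasible for $m$ to gain a student while $m'$ loses one.

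Fix an order on $M$. The **label** $\lambda(H)$ is the first active major reachable from $H$, or $\infty$ if there is none. A major is **available** if its label is finite. Paths of length zero count, so every active major is available.

### 4.2 Top Trading Cycles with a Stopping Rule

**The TTC-S mechanism**

**Step 0.** All students are unsettled.

**Step $t$** ($t\ge1$). If no major is active, stop. Otherwise:

- **$t$.1** (*Pointing*) Each available major $m$ points to the head of $\lambda(m)$. Each head points to her best available major.
- **$t$.2** (*Trading*) Every head who lies on a cycle is settled at the major to which she points.
- **$t$.3** (*Stopping*) For each student $i$ settled in $t$.2, check whether she prefers to her assignment a major that has already admitted a transfer student of lower transfer-in priority. If so, settle all remaining students of $\omega_i$ at $\omega_i$.

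Every step contains a cycle, so there are at most $n$ steps.

**Lemma 2.** Throughout TTC-S:

(a) the current matching is feasible;

(b) an unavailable major stays unavailable;

(c) if major $m$ points to a head who is not on a cycle, then $m$ points to her in the next step;

(d) a feasible matching that agrees with the current matching on all settled students assigns every unsettled student to an available major.

**Theorem 1.** TTC-S is strategy-proof and runs in polynomial time. At every profile, its matching is almost permissible and is not Pareto dominated by any almost permissible matching.

At profile II of Proposition 1, TTC-S assigns $a$ to student 1, $b$ to student 2 and $c$ to student 3. Student 3 is the only exception. If there were further students below her in $o$, the stopping rule would keep them there.

## 5 Optimality with $\sqrt n$ Exceptions

We now fix an objective $W$ and construct a mechanism that approximates $\mathrm{OPT}$. It draws a plan of transfers that depends only slightly on any one report, and then removes the remaining influence of each student on her own options.

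### 5.1 Plans and a Serial Process

A **table** $Q$ assigns a number $Q_e\in\{0,\dots,n\}$ to each ordered pair $e=(m,m')$ of distinct majors. We read $Q_e$ as a number of transfers from $m$ to $m'$. Let $|Q|=\sum_eQ_e$, and let $\Delta_H(Q)$ be the number of transfers into $H$ minus the number out of $H$. The **violation** $\sigma(Q)$ is the largest distance, over $H\in\mathcal H$, from $\omega(H)+\Delta_H(Q)$ to the interval $[\underline q_H,\overline q_H]$. The table is *feasible* if $\sigma(Q)=0$. Let $D(p,P)$ be the table of the demand matching $d(p,P)$.

The directed multigraph $G(Q)$ has node set $\mathcal H$ and two kinds of arcs.

- There are $Q_{mm'}$ *transfer arcs* from $m$ to $m'$.
- For each $H\ne M$, there are $|\Delta_H(Q)|$ *ledger arcs* between $H$ and its parent. They leave $H$ if $\Delta_H(Q)>0$ and enter $H$ otherwise.

Every node of $G(Q)$ has equal in-degree and out-degree. Summing flow conservation over the subtree of $H$ gives the following fact.

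**Remark 1.** In any circulation on $G(Q)$, the net flow into the majors of $H$ along transfer arcs equals the net ledger flow from $H$ to its parent. If all arc values lie in $[0,1]$, this quantity lies between $0$ and $\Delta_H(Q)$.

A nearly feasible table can be trimmed to a feasible one that leaves a safety margin.

**Lemma 3.** Let $D$ be a table and let $h\ge\sigma(D)$ be an integer. There is a feasible table $Q\le D$ such that $Q_e\le D_e-h$ whenever $Q_e>0$, and $|D|-|Q|\le2k^3h$.

A **plan** is a pair $r=(p,Q)$ of an outcome and a feasible table. It is **covered** at $P$ if $Q\le D(p,P)$.

Given a plan, the **serial process** treats each major $m$ separately. Its students choose one at a time in transfer-out order. Student $i$ is offered $m$, together with every $m'\in B_i(p)\setminus\{m\}$ that fewer than $Q_{mm'}$ earlier students of $m$ have chosen. She takes her best offer, denoted $s_i(r,P)$. Her offers depend only on the reports of earlier students of her own major.

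**Lemma 4.** If $r=(p,Q)$ is covered at $P$, then the table of $s(r,P)$ is exactly $Q$. Moreover, $s(r,P)$ and $d(p,P)$ differ for at most $(k-1)(|D(p,P)|-|Q|)$ students.

### 5.2 Choosing a Plan

Let $\mathcal C$ be the set of outcomes, so that $|\mathcal C|\le(n+1)^{2k}$. Put
$$\Lambda=\ln|\mathcal C|+k^2\ln(n+1),\qquad \varepsilon=k^{3/2}\sqrt{\Lambda/n},\qquad g=\lceil\Lambda/\varepsilon\rceil .$$
For an integer $h$, let $\mathrm{OPT}_h(P)$ be the maximum of $W(d(p,P),P)$ over outcomes $p$ with $\sigma(D(p,P))\le h$. Thus $\mathrm{OPT}_0=\mathrm{OPT}$, and $\mathrm{OPT}_h=-\infty$ for $h<0$.

The **defect** $\theta(r,P)$ of a plan $r=(p,Q)$ is the least integer $\theta\ge0$ such that, with $D=D(p,P)$:

- (G1) $Q_e\le D_e-(g+1)+\theta$ whenever $Q_e>0$;
- (G2) $|D|-|Q|\le2k^3(g+1)+\theta$;
- (G3) $W(d(p,P),P)\ge \mathrm{OPT}_{g-\theta}(P)-2\theta$.

These conditions weaken as $\theta$ grows, and they all hold for large $\theta$. Let $\pi(r\mid P)$ be the distribution on plans proportional to $\exp(-\varepsilon\,\theta(r,P))$.

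**Lemma 5.** (a) If $P$ and $P'$ differ in at most $j$ reports, then $\pi(r\mid P')\ge \exp(-2\varepsilon j)\,\pi(r\mid P)$ for every plan $r$.

(b) With probability at least $1-n^{-2}$, a plan drawn from $\pi(\cdot\mid P)$ has defect at most $g$.

### 5.3 Tree Weights

Drawing a plan and running the serial process is not strategy-proof, because a student's report affects $\pi$. We therefore serve each student with a slightly smaller probability, which her report cannot affect.

Fix a plan $r=(p,Q)$. Let $\phi(P)=\pi(r\mid P)$ if $r$ is covered at $P$, and $\phi(P)=0$ otherwise.

Let $K$ be a connected component of $G(Q)$ that contains an arc. A *spanning arborescence toward* a node $a$ consists of one outgoing arc at every other node of $K$, chosen so that following these arcs always leads to $a$. We use a classical consequence of the BEST theorem (van Aardenne-Ehrenfest and de Bruijn, 1951). In a connected directed multigraph with equal in-degree and out-degree at every node, the number of spanning arborescences toward $a$ is positive and independent of $a$. Call this number $\tau_K$.

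A *representative* of a node $a\in K$ is a student whose initial major is $a$, or a ledger arc leaving $a$. A **panel** $T$ consists of one representative for each node of $K$. In particular, it contains at most one student from each major. At profile $P$, a student points to $s_i(r,P)$, which lies in $K$, and a ledger arc points to its endpoint. The panel **drains to** $a$ if following the pointers from every other node leads to $a$.

Define
$$\phi_T(P)=\min\{\phi(P'):P'_j=P_j\text{ for every student }j\notin T\}.$$
The **weight** of a representative $y$ of node $a$ is
$$z_y(r,P)=\frac1{\tau_K}\sum_{\substack{T\ni y\\ T\text{ drains to }a\text{ at }P}}\phi_T(P).$$
Students whose initial major is an isolated node of $G(Q)$ get weight zero.

When $r$ is covered, Lemma 4 lets us identify the transfer arcs of $G(Q)$ with the students who move under $s(r,P)$.

**Proposition 2.** For every plan $r$ and profile $P$:

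(a) $z_i(r,P)$ does not depend on $P_i$.

(b) If $r$ is not covered, all weights are zero. If $r$ is covered, the weight of each representative is an average of numbers $\phi_T(P)$. In both cases, all weights lie in $[0,\pi(r\mid P)]$.

(c) If $r$ is covered, the weights of the arcs of $G(Q)$ form a circulation.

For example, suppose that two majors exchange $q$ students in each direction. A panel is then a pair of students, one from each major. The weight of student $i$ is the average of $\phi_{\{i,j\}}$ over the $q$ students $j$ who leave the other major. Each pair of movers contributes equally to both directions, so the two flows balance.

### 5.4 The Tree-weighted Quota Mechanism

**Lemma 6.** Every circulation $f$ on $G(Q)$ with values in $[0,1]$ is the mean of a random circulation with values in $\{0,1\}$. The latter can be chosen so that, in every realization and for every major, the number of selected transfer arcs leaving that major differs from its mean by less than one.

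**The TWQ mechanism**

**Stage 1.** Draw a plan $r$ from $\pi(\cdot\mid P)$. If it is not covered, output $\omega$.

**Stage 2.** Otherwise, run the serial process and form the circulation $f=z(r,P)/\pi(r\mid P)$.

**Stage 3.** Round $f$ by Lemma 6. Each student whose arc is selected moves to $s_i(r,P)$. All other students stay.

**Theorem 2.** For every market and every objective $W$, TWQ is strategy-proof, and every matching it produces is feasible and individually rational. At every profile $P$, with probability at least $1-n^{-2}$, its matching $\mu$ satisfies
$$v(\mu,P)\le\rho\quad\text{and}\quad W(\mu,P)\ge \mathrm{OPT}(P)-\rho,\qquad\text{where }\rho=10\,k^{7/2}\sqrt{n\ln(n+1)}.$$

For fixed $k$, the numbers of plans and panels are polynomial in $n$, and each $\phi_T$ is a minimum over at most $(k!)^k$ profiles. The mechanism then needs polynomially many arithmetic operations.

### 5.5 A Lower Bound

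The next theorem shows that the number of exceptions cannot be reduced below order $\sqrt n$, even if a loss of a small constant fraction of the transfers is tolerated. Write $x^+=\max\{x,0\}$.

**Theorem 3.** Let $W$ be the number of transfers. For every even $N\ge1600$, there is a market with five majors and $n=18N$ students, with constraints on single majors only, that has the following property. Under a suitable distribution of independent preferences, every strategy-proof mechanism satisfies
$$\mathbb E[v]>\frac{\sqrt N}{50}\qquad\text{or}\qquad\mathbb E\big[(\mathrm{OPT}-W)^+\big]>\frac N{500}.$$

In particular, every permissible or almost permissible strategy-proof mechanism loses a number of transfers linear in $n$ at some profile of these markets, once $N$ is large.

In the construction, two large trades exclude each other. The better one is permissible only if at most half of a group of students list a certain second choice. Those students obtain their first choice under the other trade. A near-optimal mechanism must therefore serve them more often when more of them list the second choice. Strategy-proofness says that this cannot hold for any one of them individually. The discrepancy has order $\sqrt n$, and only exceptions can absorb it.

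### 5.6 Discussion

**Single applications.** If every student lists one major, a student who transfers receives her first choice and has no claim. TTC-S is then permissible and Pareto efficient, as are the mechanisms of Cheng, Yu and Zheng.

**Bayesian incentives.** The proof of Theorem 3 uses only that each student's interim probability of receiving her first choice is the same under two reports that rank it first. The bound therefore also holds for mechanisms in which truth-telling is stochastically dominant on average over the others' preferences.

**Other fairness rules.** The proof of Theorem 2 uses little about the menus beyond their number, and it establishes the following statement.

**Corollary 1.** Let $\mathcal C$ be any finite family of menu profiles $(B_i)_{i\in I}$ with $\omega_i\in B_i$, including the one with $B_i=\{\omega_i\}$ for all $i$. Let $\Lambda=\ln|\mathcal C|+k^2\ln(n+1)$ and $\rho'=4k^{5/2}\sqrt{n\Lambda}+4k^4$. For every objective, there is a strategy-proof mechanism with the following guarantee at every profile, with probability at least $1-n^{-2}$:

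- for some member of $\mathcal C$, every student is assigned within her menu, and all but $\rho'$ students receive their best major in it;
- the objective is within $\rho'$ of its maximum over the feasible demand matchings of $\mathcal C$.

One application is the balanced interregional market of Kamada and Kojima (2025). Treat schools as majors. Give each region an additional major representing "unassigned", let its residents start there, and fix the region's total. Let $\mathcal C$ consist of the menus generated by school cutoffs. Corollary 1 then gives an exactly strategy-proof, exactly balanced mechanism that approximates the best fair and balanced matching.

## 6 Conclusion

When students rank several majors, strategy-proofness has a price that can be counted in priority exceptions. Pareto efficiency costs at most one exception per major, and it cannot be had for free. Approximating the best permissible outcome costs order $\sqrt n$ exceptions, up to a logarithmic factor. Neither guarantee requires relaxing a floor, a ceiling or individual rationality.

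Some questions remain. The two bounds for optimality differ by a factor of $\sqrt{\log n}$. The dependence of Theorem 2 on $k$ has not been optimized, and it makes the theorem informative only when students greatly outnumber majors. We also do not know whether a deterministic mechanism can attain the same rate.

## Appendix A Proofs

**Proof of Lemma 1.** Suppose that every student is assigned within her menu under some outcome $p$. Since eligibility sets are initial segments, a justified claim of $i$ to $m$ implies $m\in B_i(p)$. Thus every exception fails to receive her best major in her menu. In particular, a demand matching has no exception.

Conversely, let $\mu$ have no exception. Let $E_m$ and $A_m$ be the shortest initial segments that contain the students who leave and enter $m$, respectively. Then $\mu_i\in B_i(p)$ for every $i$. A better major in $B_i(p)$ would differ from $\omega_i$ by individual rationality, and so would give $i$ a justified claim. Hence $\mu=d(p,P)$. ∎

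**Proof of Lemma 2.** Suppose that the current matching is feasible at the start of a step. Labels are weakly increasing along residual arcs. Hence, if $\lambda(H)$ is finite, all nodes on the path from $H$ to $\lambda(H)$ have label $\lambda(H)$.

(a) Trading changes enrollments as follows: for each major $m$ on a cycle, $m$ gains one student and $\lambda(m)$ loses one. Call the path from $m$ to $\lambda(m)$ *used*. Distinct majors on cycles point to distinct heads, so they have distinct labels. The used paths are therefore node-disjoint. Each $x(H)$ changes by at most one, in a direction allowed by a residual arc. The stopping rule changes no enrollment. So feasibility is preserved.

(b) Residual arcs appear or disappear only on used paths, between nodes of equal label. The old labels are thus still weakly increasing along all new residual arcs. No major becomes active, and each active major $m'$ had $\lambda(m')\le m'$. It follows that no label decreases.

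(c) If the head of $\lambda(m)$ is not on a cycle, no used path has label $\lambda(m)$. The path from $m$ to $\lambda(m)$ survives, and that major keeps its head. Since labels do not decrease, $m$ keeps its label.

(d) Let $\nu$ be such a matching, and put $\delta_H=\nu(H)-x(H)$. For each $H\ne M$, send $\delta_H$ units from $H$ to its parent if $\delta_H>0$, and $-\delta_H$ units the other way if $\delta_H<0$. Because $\nu$ is feasible, this flow uses only residual arcs. Its net outflow is $\delta_m$ at each leaf $m$ and zero at all other nodes.

No residual arc leaves the set of nodes with label $\infty$. Hence the sum of $\delta_m$ over unavailable majors is at most zero. These majors are inactive, so all students currently assigned to them are settled, and $\nu$ assigns them there too. Thus $\nu$ assigns no unsettled student to an unavailable major. ∎

**Proof of Theorem 1.** There are at most $n$ steps, each of which takes polynomial time. Let $\mu$ be the final matching. It is feasible by Lemma 2(a). It is individually rational because a head's own major is available.

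*Almost permissibility.* Suppose that $i$ has a justified claim to $m$. She or a student below her leaves $\omega_i$, so $i$ was settled as a head, say at step $t$. She prefers $m$ to $\mu_i$, so $m$ was unavailable at step $t$. By Lemma 2(b), all transfers into $m$ took place before step $t$. The stopping rule was therefore triggered by $i$, and nobody below her leaves $\omega_i$. Hence $i$ is the last leaver.

*Efficiency.* Let $\nu$ be almost permissible and weakly preferred to $\mu$ by everyone. We show by induction that $\nu$ agrees with $\mu$ on all settled students. Assume this at the start of step $t$.

A student $i$ settled in $t$.2 receives her best available major. By Lemma 2(d), $\nu_i$ is available, so $\nu_i=\mu_i$.

Now suppose that $i$ triggers the stopping rule through a major $m$ and a settled student $j$. Then $\nu_j=m$, student $i$ is above $j$ in $\succ_m^{\rm in}$, and $i$ prefers $m$ to $\nu_i$. If a student below $i$ left $\omega_i$ under $\nu$, then $i$ would be an exception at $\nu$ without being the last leaver. So all students settled in $t$.3 stay at their initial majors under $\nu$. This completes the induction, and $\nu=\mu$.

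*Strategy-proofness.* Compare the truthful run with a run in which $i$ misreports. Let $t$ be the first step at which she is settled in at least one run. Her pointer has been on no cycle before, so the two runs coincide at the start of step $t$.

If she is not a head at step $t$, this step is the same in both runs, and she stays at $\omega_i$ in both. Suppose that she is a head. By Lemma 2(b), in either run she eventually receives a major that is available at step $t$. If she is settled at step $t$ of the truthful run, she receives the best such major.

Otherwise, the misreport settles her at step $t$, at some major $m$. Then the truthful run has a path of pointers from $m$ to $i$ at step $t$. As long as $i$ is not on a cycle, no member of this path is on a cycle. By Lemma 2(b) and (c), the majors and the other students on the path keep their pointers. So $m$ remains available until $i$ is settled, and she receives a major at least as good as $m$. ∎

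**Proof of Lemma 3.** Merge parallel arcs of $G(D)$. This gives an integral circulation on at most $k(k-1)+2k-2\le2k^2$ arcs. Decompose it into at most $2k^2$ simple directed cycles with positive integer weights. Reduce each weight by $h$, or to zero if it is smaller than $h$. Let $Q$ be the table of the remaining flow on transfer arcs.

A simple cycle contains at most $k$ transfer arcs, so $|D|-|Q|\le2k^3h$. The flow on every arc either falls to zero or falls by at least $h$. For transfer arcs, this is the required margin.

For ledger arcs, Remark 1 shows that $\Delta_H(Q)$ lies between $0$ and $\Delta_H(D)$, and that it is either zero or at least $h$ closer to zero than $\Delta_H(D)$. The allowed interval for $\Delta_H$ contains $0$ and is within distance $h$ of $\Delta_H(D)$. Hence it contains $\Delta_H(Q)$. ∎

**Proof of Lemma 4.** Fix an initial major $m$ and write $D=D(p,P)$. If the quota $Q_{mm'}$ were never exhausted, all $D_{mm'}\ge Q_{mm'}$ students of $m$ who demand $m'$ would take it, a contradiction. So the table of $s(r,P)$ is $Q$.

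Give each destination $m'\ne m$ a closing time, the moment at which its quota is exhausted. Give $m$ closing time $\infty$. For each student of $m$ with $s_i\ne d_i$, draw an arc from $d_i$ to $s_i$. Closing times strictly increase along these arcs, so the resulting multigraph is acyclic.

At each $m'\neq m$, out-degree minus in-degree is $D_{mm'}-Q_{mm'}\ge0$. The arcs therefore split into $\sum_{m'}(D_{mm'}-Q_{mm'})$ paths, each with at most $k-1$ arcs. Summing over $m$ gives the bound. ∎

**Proof of Lemma 5.** (a) Let $P$ and $P'$ differ in one report. For a fixed outcome $p$, only that student's demand can change. So each of $D_e$, $|D|$, $\sigma(D)$ and $W(d(p,\cdot),\cdot)$ changes by at most one. In particular, $\mathrm{OPT}_h(P)\ge \mathrm{OPT}_{h-1}(P')-1$.

It follows that if (G1)–(G3) hold at $P$ with $\theta$, they hold at $P'$ with $\theta+1$. By symmetry, defects change by at most one. The numerator and the normalizing sum of $\pi$ each change by a factor of at most $\exp(\varepsilon)$. Iterating gives (a).

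(b) Take an outcome $p$ that attains $\mathrm{OPT}_g(P)$, and apply Lemma 3 to $D(p,P)$ with $h=g+1$. The resulting plan has defect zero, so the normalizing sum is at least one. Each plan with defect above $g$ therefore has probability at most $\exp(-\varepsilon g)\le\exp(-\Lambda)$. There are at most $|\mathcal C|(n+1)^{k^2-k}$ plans. Their total probability is at most $(n+1)^{-k}\le n^{-2}$. ∎

**Proof of Proposition 2.** (a) The set of panels and the number $\tau_K$ depend only on the plan and the market. If $i\in T$, then $\phi_T(P)$ does not depend on $P_i$. Whether $T$ drains to $\omega_i$ depends only on the pointers of the other representatives. These are ledger arcs or students of other majors, whose serial choices do not depend on $P_i$.

(b) We always have $0\le\phi_T(P)\le\phi(P)\le\pi(r\mid P)$. If $r$ is not covered, then $\phi(P)=0$.

Suppose that $r$ is covered, and let $y$ represent $a$. A student who stays points to her own node, so she cannot represent a node other than $a$ in a panel that drains to $a$. The moving students and the ledger arcs are exactly the arcs of $G(Q)$. Hence the panels that contain $y$ and drain to $a$ correspond one-to-one to the spanning arborescences of $K$ toward $a$. There are $\tau_K$ of them.

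(c) Fix a panel $T$. Its pointers define a map from $K$ to itself. If this map has two or more cycles, counting loops, then $T$ drains to no node. If it has exactly one cycle, then $T$ drains precisely to the nodes on that cycle.

Thus $T$ contributes either nothing, or weight to a single student who stays, or the same amount $\phi_T(P)/\tau_K$ to every arc of a directed cycle of $G(Q)$. A sum of such contributions is a circulation on $G(Q)$. ∎

**Proof of Lemma 6.** For each major $m$, route all transfer arcs leaving $m$ through one new arc. Let $F_m$ be the flow that $f$ induces on it. Bound this arc between $\lfloor F_m\rfloor$ and $\lceil F_m\rceil$, and every other arc between $0$ and $1$. The circulations that satisfy integer lower and upper bounds form a polytope with integral vertices (Schrijver, 2003, Chapter 11). This polytope contains $f$, so $f$ is a convex combination of its vertices. ∎

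**Proof of Theorem 2 and Corollary 1.** By Proposition 2(b) and (c), the vector $f$ in Stage 2 is a circulation with values in $[0,1]$. So the mechanism is well defined.

*Feasibility.* By Remark 1, the realized net gain of each $H$ lies between $0$ and $\Delta_H(Q)$. Both endpoints are allowed, since $\omega$ and $Q$ are feasible. Individual rationality holds because every student is offered $\omega_i$ in the serial process.

*Strategy-proofness.* For $m\ne\omega_i$, the construction gives
$$\Pr[\mu_i=m]=\sum_r z_i(r,P)\,\mathbf 1\{s_i(r,P)=m\},\qquad \sum_rz_i(r,P)\le1.$$
Student $i$'s lottery can therefore be described as follows. With probability $z_i(r,P)$, she receives her reported best among her serial offers under plan $r$. With the remaining probability she stays at $\omega_i$. Neither these probabilities nor these offers depend on her report. Hence truth-telling is stochastically dominant.

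*Performance.* By Lemma 5(b), it suffices to consider a drawn plan $r=(p,Q)$ with defect at most $g$. By (G1), $Q_e\le D_e(p,P)-1$ whenever $Q_e>0$.

A panel contains at most one student from each major. Changing the reports of its members therefore lowers each $D_e$ by at most one, and $r$ stays covered. By Lemma 5(a), every panel satisfies
$$\phi_T(P)\ge \exp(-2\varepsilon k)\,\pi(r\mid P).$$
Proposition 2(b) then gives $f\ge1-2\varepsilon k$ on every arc. By Lemma 6, in every realization at most $2\varepsilon kn+k$ of the students who move under $s(r,P)$ are left at their initial majors.

Let $L$ be the number of students with $\mu_i\ne d_i(p,P)$. By Lemma 4 and (G2),
$$L\le(k-1)\big(2k^3(g+1)+g\big)+2\varepsilon kn+k .$$
Since $2k^3(g+1)\ge(k+1)g+k$, we obtain
$$L+2g\le2k^4(g+1)+2\varepsilon kn\le4k^{5/2}\sqrt{n\Lambda}+4k^4=\rho'.$$
Every student is assigned within $B_i(p)$, and (G3) gives
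$$W(\mu,P)\ge W(d(p,P),P)-L\ge \mathrm{OPT}(P)-2g-L\ge \mathrm{OPT}(P)-\rho'.$$
So far we have used only that $\mathcal C$ is a finite family of menu profiles as in Corollary 1, and that the serial order is fixed. This proves the corollary.

For Theorem 2, the first paragraph of the proof of Lemma 1 gives $v(\mu,P)\le L$. Also $\Lambda\le2k^2\ln(n+1)$. If $k\le n\ln(n+1)$, then
$$\rho'\le(4\sqrt2+4)\,k^{7/2}\sqrt{n\ln(n+1)}\le\rho .$$
Otherwise $\rho\ge n$, and both bounds are trivial. ∎

**Proof of Theorem 3.** The majors are $m_1,\dots,m_5$. Within each initial major, the table below lists the groups of students in transfer-out order.

| Initial major | Group | Size | List |
|---|---|---|---|
| $m_1$ | $V_0$ | $N$ | $m_2$ |
| $m_1$ | $V$ | $N$ | either $m_2$, or $m_2,m_4$ |
| $m_1$ | $V_1$ | $N$ | $m_2$ |
| $m_1$ | $Z$ | $2N$ | $m_3$ |
| $m_2$ | $X$ | $N$ | $m_4$ |
| $m_2$ | $V'$ | $3N$ | $m_1$ |
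| $m_3$ | $Z'$ | $2N$ | $m_1$ |
| $m_5$ | $Y$ | $7N$ | $m_4$ |

Majors $m_2$ and $m_3$ must keep their initial sizes, and $m_1$ has floor $5N-N/2$. There are no other constraints. Major $m_2$ ranks $V_0,V,V_1$ for transfer-in exactly as $m_1$ ranks them for transfer-out. Major $m_4$ ranks $X$ above $V$ and $V$ above $Y$. All remaining rankings are arbitrary.

Number the students of $V$ from $1$ to $N$ in priority order. Let $\xi_1,\dots,\xi_N$ be independent uniform signs. Student $j$ lists $m_2,m_4$ if $\xi_j=1$, and only $m_2$ otherwise. Put
$$S_t=\sum_{j\le t}\xi_j,\qquad S=S_N,\qquad S^*=\max_t|S_t|,\qquad \Sigma=\sum_{j\in V}\xi_j\,\mathbf 1\{\mu_j=m_2\}.$$
Both possible reports of student $j$ rank $m_2$ first. By strategy-proofness, they give her $m_2$ with the same probability. Hence
$$\mathbb E[\Sigma]=0.\tag{1}$$

*Step 1: two permissible matchings.* Close entry to $m_4$ and grant all other eligibility. Then $V_0\cup V\cup V_1$ swaps with $V'$, and $Z$ swaps with $Z'$. So $\mathrm{OPT}\ge10N$ at every profile.

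If $S\le0$, instead close both entry to and exit from $m_2$, and grant all other eligibility. Then $Z$ swaps with $Z'$, all of $Y$ enters $m_4$, and at most $N/2$ students of $V$ enter $m_4$. This matching is feasible, so $\mathrm{OPT}\ge11N$ when $S\le0$.

*Step 2: accounting.* Consider a feasible, individually rational matching. Let $\gamma$ students enter $m_2$, and let $\alpha$ students of $V$ enter $m_4$. Let $\chi$, $\zeta$ and $\eta$ be the numbers of students who move in $X$, $Z$ and $Y$, respectively. Since $m_2$ and $m_3$ keep their sizes, the net loss of $m_1$ is $\alpha+\chi$. Thus
$$\alpha+\chi\le N/2,\qquad W=2\gamma+\alpha+2\zeta+\eta.\tag{2}$$

*Step 3: good realizations.* Call a realization *good* if $v<N/2$ and $W>\mathrm{OPT}-N$. By Step 1, a good realization has $W>9N$, and it has $W>10N$ if $S\le0$. We claim that every good realization satisfies
$$\Sigma\ge S^+-2v.\tag{3}$$

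*Case 1: $\eta>0$.* By (2), at least $N/2$ students of $X$ stay. If a student of $V'$ moved, all of them would have justified claims to $m_4$. So no student of $V'$ moves, and $\gamma=\chi\le N/2$. At least $N/2$ students of $V_0$ therefore stay. If a student of $V$ entered $m_2$, all of them would have justified claims to $m_2$. Hence no student of $V$ enters $m_2$, and $\Sigma=0$.

Next, $2\gamma+\alpha\le N$, so $W\le8N+2\zeta$. This forces $\zeta>0$. Now some student of $Z$ leaves $m_1$ and some student of $Y$ enters $m_4$. So every $j\in V$ with $\xi_j=1$ either enters $m_4$ or is an exception. Therefore $(N+S)/2\le N/2+v$, that is, $S\le2v$. This gives (3).

*Case 2: $\eta=0$.* Since $\gamma+\alpha\le3N$, we have $W\le10N$, and so $S>0$. If no student of $V_1$ moved, then $\gamma+\alpha\le2N$ and $W\le8N$, a contradiction. So a student of $V_1$ enters $m_2$. Every student of $V$ then either enters $m_2$ or is an exception. Hence $\Sigma\ge S-v$, which gives (3).

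*Step 4: all realizations.* Let $t$ be the last student of $V$ who enters $m_2$, with $t=0$ and $S_0=0$ if there is none. Every earlier student of $V$ either enters $m_2$ or is an exception. Thus
$$\Sigma\ge S_t-v\ge S^+-2S^*-v.\tag{4}$$

*Step 5: averaging.* Let $\beta$ be the probability that the realization is not good. Doob's maximal inequality gives $\mathbb E[(S^*)^2]\le4N$. Combining (1), (3) and (4) with the Cauchy–Schwarz inequality,
$$0\ge\mathbb E[S^+]-2\,\mathbb E[v]-4\sqrt{N\beta}.\tag{5}$$
Since $\mathbb E[S^2]=N$ and $\mathbb E[S^4]\le3N^2$, Hölder's inequality gives $\mathbb E|S|\ge\sqrt{N/3}$. By symmetry, $\mathbb E[S^+]=\tfrac12\mathbb E|S|>0.28\sqrt N$.

Suppose that $\mathbb E[v]\le\sqrt N/50$ and $\mathbb E[(\mathrm{OPT}-W)^+]\le N/500$. By Markov's inequality and $N\ge1600$,
$$\beta\le\frac{2\,\mathbb E[v]}N+\frac{\mathbb E[(\mathrm{OPT}-W)^+]}N\le0.003.$$
The right side of (5) then exceeds $(0.28-0.04-0.22)\sqrt N>0$, a contradiction. ∎
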